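# A short proof that Artin–Tits monoids have finite Garside families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let F be the set of reduced elements g of a finitely generated Artin–Tits monoid with the following property: whenever g = x·s with s a generator, x and s have a common left multiple. Using the exchange condition and one induction, we show that F is a finite Garside family. This reproves the theorem of Dehornoy, Dyer and Hohlweg. The same induction also gives their theorem on low elements.

## 1. Introduction

Let (W,S) be a Coxeter system with S finite, and let M be its Artin–Tits monoid. Write f ≼ g if f left-divides g. A set F ⊆ M containing 1 is a *Garside family* if every element of M is a product g₁⋯g_p of elements of F such that

$$g\preccurlyeq h\,g_i\,g_{i+1}\ \Longrightarrow\ g\preccurlyeq h\,g_i\qquad(g\in F,\ h\in M,\ i<p).\tag{1}$$

**Theorem A** ([DDH, Theorem 1.1]). *M has a finite Garside family.*

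In [DDH] this is deduced from the following result, whose terms are recalled in Sections 2 and 4.

**Theorem B** ([DDH, Theorem 1.2]). *The set of low elements of W is finite, contains S, and is closed under join and suffix.*

### Previous proofs

All the proofs below, and ours, use Brink and Howlett's theorem that there are finitely many small roots [BH]. The difficulty is to find a finite set that is closed under both join and suffix.

The proof sketched in [DDH] and completed in [DH] has four further ingredients:

- Dyer's formula for the inversion set of a join;
- Dyer's description of the extreme rays of an inversion cone;
- a Bruhat-order analysis of these rays under taking suffixes;
- the *bipodality* of small roots, checked in rank three.

Dyer, Fishel, Hohlweg and Mark [DFHM] later identified the low elements with the minimal elements of Shi regions, by means of posets of short inversions.

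The simplest proofs of Theorem A that I know are the two given by Przytycki and Yau [PrY]. Each starts from a partition of W. A path-modification argument with a lexicographic complexity shows that every part has a least element. A second, nested induction shows that the projection to least elements is monotone.

For the Shi partition, this needs bipodality, proved in [OP, Lemma 3.2] using reflection subgroups and a case analysis. For the cone type partition, it needs convexity of the parts, a further wall-separation argument, and a result of Parkinson and Yau [PaY].

### What is new

Only the proofs are new. Section 3 proves Theorem A with two simplifications.

1. The family is defined by the existence of common left multiples. Closure under suffix is then immediate. The one rank-two property we need, Lemma 1(c), follows from the exchange condition.
2. A single induction on length, Lemma 2, gives both finiteness and closure under join. It replaces both inductions of [PrY].

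The argument uses no bipodality, rank-three analysis, Bruhat order, convex cones or cone types. Roots are used only to count. The appendix recalls the short proof of the Brink–Howlett theorem, so no work is hidden in that citation.

Section 4, which is not needed for Theorem A, proves Theorem B. It does need bipodality, which we prove in full following the reduction in [OP]. Lemma 2 and a short argument replace the other three ingredients of [DH]. No result of [DDH], [DH], [DFHM], [OP], [PaY] or [PrY] is assumed anywhere.

Our family is the set of "gates" of [PaY], whose Theorem 4.33 is our definition expressed through inversion sets. The idea of going around a dihedral polygon comes from [OP] and [PrY]. Our use of the exchange condition takes the place of a reflection argument in [PrY].

## 2. Standard facts

Reduced words identify W with a subset of M that is closed under left and right divisors. We call these divisors *prefixes* and *suffixes*. From now on x·y is the product in M and xy is the product in W. For x,y ∈ W, we have x·y ∈ W exactly when ℓ(xy) = ℓ(x)+ℓ(y), and then x·y = xy. On W, the order ≼ is the right weak order.

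**Fact 1** ([BB, Chapters 1–3]). If ℓ(ws) < ℓ(w), then ws is obtained from any reduced word for w by deleting one letter (the *exchange condition*). If distinct a,b ∈ S are both suffixes of w ∈ W, then ab has finite order m, and Δ = aba⋯ = bab⋯ (m letters) is a suffix of w.

**Fact 2** ([BS]; [Mi, Proposition 2.1]). M is cancellative. Two elements f,g with a common right multiple have a least one, f∨g. Every element of M has a greatest prefix lying in W. The same holds with left and right exchanged.

Hence two elements of W with a common left (or right) multiple in M have one in W. On W, the operation ∨ is the join of the weak order.

Let Φ = Φ⁺ ⊔ Φ⁻ be the standard root system, with simple roots α_s and bilinear form B. Put N(w) = Φ⁺ ∩ wΦ⁻. An *edge* is a pair (x,s) ∈ W×S with ℓ(xs) > ℓ(x). It goes from x up to xs in the Cayley graph, and its *root* is xα_s.

**Fact 3** ([BB, Chapters 3–4]). We have N(s) = {α_s}. If h·x ∈ W, then N(hx) = N(h) ⊔ hN(x). We have v ≼ w if and only if N(v) ⊆ N(w). The root of each edge on a geodesic from v to w lies in exactly one of N(v) and N(w).

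A root β *dominates* a root γ if wβ < 0 implies wγ < 0 for all w ∈ W. A positive root is *small* if it dominates no other positive root. Let Σ be the set of small roots.

**Fact 4** ([BH, Theorem 2.8]; see the appendix). Σ is finite.

## 3. Proof of Theorem A

**Definition.** An edge (x,s) is *marked* if x and s have a common left multiple. Let F be the set of g ∈ W such that every edge (x,s) with xs = g is marked.

**Lemma 1.**

(a) *Every edge (1,s) is marked. If (x,s) is marked and x′ is a suffix of x, then (x′,s) is marked.*

(b) *The root of a marked edge is small.*

(c) *Let a,b ∈ S be distinct, with ab of finite order m, and let y·Δ ∈ W. Consider the two paths*

$$y,\ ya,\ yab,\ \dots,\ y\Delta\qquad\text{and}\qquad y,\ yb,\ yba,\ \dots,\ y\Delta .$$

*If an edge of the first path other than its last edge is marked, then the last edge of the second path is marked.*

*Proof.* Part (a) is clear.

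(b) Let h·x ∈ W have suffix s, and put β = xα_s. Then hβ < 0 and β ∈ N(xs). If β dominates a positive root γ ≠ β, then hγ < 0 and γ ∈ N(xs)∖{β} = N(x). This contradicts hN(x) ⊆ N(hx) ⊆ Φ⁺.

(c) Let the marked edge be (yu,r), where u = aba⋯ has length k ≤ m−2 and r is the next letter. We claim that y and a have a common left multiple w. For k = 0 this is the hypothesis.

For k ≥ 1, choose h·y·u ∈ W with suffix r. This element has both a and b as suffixes, so it has suffix Δ. Cancelling u, we see that h·y has the alternating suffix ⋯ab of length m−k ≥ 2. So w = hyb is shorter than hy and has suffix a. By the exchange condition, w is obtained by deleting a letter from h or from y. The letter is not in y, because ℓ(yb) > ℓ(y). So w also has suffix y, which proves the claim.

Now let v = bab⋯ have length m−1. The element w·v of M is a left multiple of y·v. It is also a left multiple of a·v = Δ, hence of both a and b. So the last edge of the second path, which starts at yv, is marked. ∎

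**Lemma 2.** *Let g ∈ F. Every edge (x,s) with g ≼ xs and g ⋠ x is marked.*

*Proof.* Induct on ℓ(x). If xs = g, this is the definition of F. Otherwise there is an edge (x′,t) with x′t = xs and g ≼ x′. We have t ≠ s, since g ⋠ x. By Fact 1, xs = y·Δ with Δ = sts⋯, and (x′,t) and (x,s) are the last edges of the two paths from y to yΔ.

Since y ≼ x, we have g ⋠ y. So the path from y to x′ contains an edge (x″,r) with g ≼ x″r and g ⋠ x″. That edge is marked by induction. By Lemma 1(c), so is (x,s). ∎

**Proposition 3.** *F contains 1 and S, is closed under suffix and join, and has at most $2^{|\Sigma|}$ elements.*

*Proof.* By Lemma 1(a), F contains 1 and S and is closed under suffix.

Let g,g′ ∈ F, and suppose g∨g′ = x·s. One of g,g′ is not a prefix of x, so (x,s) is marked by Lemma 2. Thus g∨g′ ∈ F.

Finally, let g,g′ ∈ F satisfy N(g)∩Σ = N(g′)∩Σ. By Fact 3 and Lemma 1(b), a geodesic from g to g′ contains no marked edge. By Lemma 2 it never leaves {w : g ≼ w}. So g ≼ g′, and by symmetry g = g′. ∎

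*Proof of Theorem A.* F is finite by Proposition 3 and Fact 4. It remains to make the usual check that the greedy decomposition satisfies (1).

For f ∈ M, let H(f) be the least common right multiple of the prefixes of f that lie in F. Then H(f) ∈ F and H(f) ≼ f, and H(f) ≠ 1 if f ≠ 1. So f has a decomposition g₁⋯g_p in M with g_i = H(g_i⋯g_p) for all i. Condition (1) follows once we show that

$$g\in F,\quad g\preccurlyeq h\cdot f\ \Longrightarrow\ g\preccurlyeq h\cdot H(f)\qquad(f,h\in M).$$

Induct on the length of h. The case h = 1 is the definition of H. If h = s·h′, then s∨g exists and is a prefix of h·f. Write s∨g = s·g′. Then g′ ∈ F by Proposition 3, and g′ ≼ h′·f. By induction g′ ≼ h′·H(f), so g ≼ s·g′ ≼ h·H(f). ∎

**Remark.** We also recover the result of [PrY] that F is the *smallest* Garside family.

Let F′ be any Garside family. It contains S. Decompose g ∈ F as g₁⋯g_p with respect to F′, and suppose g₁ ≠ g. Then g = x·s with g₁ ≼ x. Choose h shortest such that h·x lies in W and has suffix s, and write h = t·h′ with t ∈ S.

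By minimality h′·g ∈ W. Since th′g = hxs is shorter than h′g, we have t ≼ h′·g. Repeated use of (1) gives t ≼ h′·g₁ ≼ h′·x, which contradicts t·h′·x ∈ W. Hence g = g₁ ∈ F′.

## 4. Low elements: proof of Theorem B

Put N¹(w) = {β ∈ Φ⁺ : ℓ(s_βw) = ℓ(w)−1}, a subset of N(w). The element w is *low* if N¹(w) ⊆ Σ. This depends only on (W,S), not on the choice of root system. We use three more classical facts.

**Fact 5** ([BH, Lemma 2.3]). For positive roots β and γ, one dominates the other if and only if B(β,γ) ≥ 1.

**Fact 6** (Tits; see [BB, §4.5] and [Hu, §6.2]). W is a discrete linear group. Every finite subgroup of a Coxeter group is conjugate into a finite standard parabolic subgroup.

**Fact 7** ([De], [Dy]). A subgroup generated by n reflections is a Coxeter group of rank at most n. The roots of its reflections form a root system Φ′ with positive system Φ′∩Φ⁺. On two distinct simple roots of Φ′, the form B is either at most −1 or equal to −cos(π/k) for an integer k ≥ 2.

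Let P be a plane spanned by roots on which B is positive definite. By discreteness, Φ∩P is a finite dihedral root system. We list its positive roots in angular order as η₁,…,η_m.

**Lemma 4** (bipodality). *If η_k is small for some 1 < k < m, then η₁ and η_m are small.*

*Proof.* Put δ = η_k and {α,β} = {η₁,η_m}. Suppose that some η ∈ {α,β} dominates a positive root θ ≠ η. Then B(η,θ) ≥ 1. So θ ∉ P, and W′ = ⟨s_α,s_β,s_θ⟩ is infinite of rank three.

By Fact 6 applied to W′, the plane P is spanned by two roots of a W′-translate of the simple system of Φ′. Translating further by an element of ⟨s_α,s_β⟩, we obtain a simple system {α,β,γ}. Let a,b,c be its reflections and Π its positive system.

Choose g ∈ W′ with gΠ = Φ′∩Φ⁺. The inversion set of g relative to {a,b,c} is N = Π∩Φ⁻. Since α,β ∉ N, no reduced word for g begins with a or b.

Write ⟨ν,μ⟩ = −2B(ν,μ). The set N has two properties.

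(I) *Every ν ∈ N has ⟨ν,δ⟩ < 2.* Otherwise −ν dominates the small root δ, by Fact 5. But g(−ν) < 0 and gδ > 0.

(II) *Some ν ∈ N has ⟨ν,α⟩ ≥ 2 or ⟨ν,β⟩ ≥ 2, namely ν = −θ.* Indeed gs_ηη < 0, so gs_ηθ < 0, that is, s_ηθ ∉ Π. The roots θ and s_ηθ have the same nonzero γ-coordinate, so −θ ∈ Π.

Put λ = ⟨α,β⟩ = 2cos(π/m), p = ⟨γ,α⟩ and q = ⟨γ,β⟩. Each of p and q is 0, 1, or at least √2. Write δ = iα+jβ. The coefficients are consecutive terms of the sequence sin(nπ/m)/sin(π/m), 1 ≤ n < m. So i,j ≥ 1, and either (i,j) = (λ,1) or j ≥ λ ≥ √2.

By (II), g ≠ 1. So g begins with c, and γ ∈ N. By (I), ip+jq < 2. Exchanging the names α and β if necessary, we get p = 0 and jq < 2. Since B is not positive definite on the span of α,β,γ, the Gram determinant gives λ²+q² ≥ 4.

We now use the following table. Its last two rows assume q = 1.

| prefix of g | root ν it adds to N | ⟨ν,α⟩ | ⟨ν,β⟩ |
|---|---|---|---|
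| c | γ | 0 | q |
| cb | β+qγ | λ | q²−2 |
| cba | α+λ(β+γ) | λ²−2 | 0 |
| cbab | λα+(λ²−1)(β+γ) | λ³−3λ | 1 |

The pairings in the first three rows are less than 2. By (II), g ≠ c. Since ca = ac, it follows that g begins with cb. If (i,j) = (λ,1), the second root has ⟨ν,δ⟩ = λ²+q²−2 ≥ 2, contrary to (I). So j ≥ λ ≥ √2. This forces q = 1, hence λ² ≥ 3 and m ≥ 6.

*Case m ≥ 7.* By (II), g is neither cb nor cba. Since cbc = bcb and cbac = bcba, it follows that g begins with cbab. As λ > 1.8, the fourth root has ⟨ν,δ⟩ ≥ λ³−2λ > 2, contrary to (I).

*Case m = 6.* Now B is positive semidefinite on the span of α,β,γ, so η−θ lies in its radical. Replace η by θ in the expression δ = iα+jβ. This does not change the inner product of the two roots involved, so the result δ′ is a positive root, and B(δ,δ′) = 1. Its γ-coordinate is negative, so −δ′ ∈ N. This contradicts (I). ∎

Let L be the set of w ∈ W such that every edge (x,s) with xs = w has a small root. Lemma 1 remains true when "is marked" is replaced by "has a small root":

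- For (a), simple roots are clearly small. Let x = t·x′ with t ∈ S, and suppose x′α_s dominates another positive root γ. Then γ ∈ N(x′s), so γ ≠ α_t. Hence xα_s dominates the positive root tγ and is not small.
- Part (b) is a tautology.
- Part (c) is Lemma 4. The roots along the two paths are η₁,…,η_m and η_m,…,η₁, for the plane spanned by yα_a and yα_b.

The proofs of Lemma 2 and Proposition 3 used nothing about marked edges except Lemma 1. So both hold for L. In particular, L is finite, contains S, and is closed under join and suffix.

The next proposition therefore completes the proof of Theorem B. It also covers the second form (ii) of the definition of low elements given in [DDH].

**Proposition 5.** *For w ∈ W, the following are equivalent:*

(i) *w is low;*

(ii) *N(w) = cone(A)∩Φ for some A ⊆ Σ;*

(iii) *w ∈ L.*

*Proof.* Clearly cone(N(w))∩Φ = N(w). For β ∈ N(w) and r = s_β, we claim that

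$$\ell(w)-\ell(rw)=\#\{\gamma\in N(w):-r\gamma\in N(w)\}.\tag{2}$$

Indeed, ℓ(rw) = |rΦ⁺∩wΦ⁻|, and rΦ⁺ is obtained from Φ⁺ by negating N(r). So the left side equals |N(r)∩N(w)| − |N(r)∖N(w)|. Every orbit of the involution γ ↦ −rγ of N(r) meets N(w), because γ−rγ is a positive multiple of β. Orbits not contained in N(w) therefore contribute zero, which proves (2). Note that γ = β is always counted in (2).

(i)⇒(ii). By (2), a root of N(w)∖N¹(w) is a positive combination of two other roots of N(w). So every extreme ray of the pointed polyhedral cone spanned by N(w) is spanned by a root of N¹(w). Take A = N¹(w).

(ii)⇒(iii). Let w = x·s. If xα_s ∉ A, then A ⊆ N(x), so N(w) ⊆ N(x), which is absurd.

(iii)⇒(i). Let β ∈ N¹(w) and r = s_β. A geodesic from w to rw leaves {v : w ≼ v} along some edge. The root δ of this edge is small, by Lemma 2 for L. By Fact 3, δ ∈ N(w)∖N(rw). If δ = β we are done, so assume δ ≠ β.

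We have w⁻¹rδ > 0, and −rδ ∉ N(w) by (2). Hence rδ ∈ Φ⁺∖N(w). Since rδ = δ−2B(β,δ)β and β,δ ∈ N(w), we get B(β,δ) > 0.

The small root δ does not dominate β. Nor does β dominate δ, because rβ < 0 and rδ > 0. So B(β,δ) < 1 by Fact 5, and β and δ span a positive definite plane P.

The root δ lies strictly between β and rδ. Number η₁,…,η_m so that β, δ, rδ occur in this order. The set N(w)∩P is cut out of this list by a half-plane, and it contains δ but not rδ. So it is an initial segment.

If β = η_n with n > 1, then η_{n−1} and −rη_{n−1} = η_{n+1} both lie in N(w), contrary to (2). Hence β = η₁, and β is small by Lemma 4. ∎

## Appendix: finiteness of Σ

This is essentially the argument of [BH]. Beyond basic properties of roots, it uses only Facts 5 and 6.

By Fact 5, distinct small roots have B < 1. Let β be small and not simple. Choose s with B(α_s,β) > 0. Then sβ is a positive root of smaller depth [BB, Lemma 4.6.2]. It does not dominate α_s, since B(α_s,sβ) < 0. If it dominated any other positive root γ ≠ sβ, then β would dominate the positive root sγ. So sβ is small.

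Suppose Σ is infinite. König's lemma then gives an infinite sequence of distinct small roots with

$$\beta_{n+1}=s_n\beta_n,\qquad -1<B(\alpha_{s_n},\beta_n)<0 .$$

After discarding initial terms, we may assume that no β_n is simple and that every letter of I = {s_n : n ≥ 1} occurs infinitely often.

Let s ∈ I. The number B(α_s,β_n) is less than 1. It is greater than −1, because it does not increase until the next occurrence of s.

By Fact 6, two roots with |B| < 1 can be moved simultaneously into a finite standard parabolic subsystem. So B takes only finitely many values in (−1,1) on pairs of roots. Hence there are k < n such that v = β_n−β_k is orthogonal to α_s for every s ∈ I. But v lies in the span of these roots. So B(v,v) = 0, that is, B(β_k,β_n) = 1. This is a contradiction. ∎
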